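\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\dL}{\dot{\mathcal L}}
\newcommand{\dB}{\dot{\mathcal B}}
\newcommand{\dLa}{\dot\Lambda}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{\Large\bf Campanato spaces via arbitrary quantum semigroups:\\
optimal constants and the role of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the column and row Campanato spaces $\cL^c_\alpha(\T)$ and
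$\cL^r_\alpha(\T)$ coincide for every $\alpha>0$ and every semigroup $\T$ of
positive contractions on a von Neumann algebra. This removes the analyticity
assumed by Hong, Jing and Li. Analyticity is shown to be exactly the condition
under which the Campanato seminorm is equivalent to Stein's Lipschitz seminorm.
For $0<\alpha<1$ and $2$-positive semigroups, the best constant between the row
and column seminorms is $(2^\alpha-1)^{-1}$; for Poisson semigroups it has order
$\alpha^{-1/2}$. The little Campanato spaces behave differently. Hong and Jing
proved $\ell^c_\alpha(\cP)=\ell^r_\alpha(\cP)$ for $0<\alpha<1/2$ under
$\Gamma^2\ge0$. We replace $\Gamma^2\ge0$ by a weaker regularity estimate which
gives a sharp range of $\alpha$. We also show that the equality can fail for all
$0<\alpha\le1/2$ without a hypothesis, and at $\alpha=1/2$ even under
$\Gamma^2\ge0$.
\end{abstract}

\section{Introduction}

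Campanato \cite{Ca} characterized H\"older continuity on $\mathbb R^n$ by the
decay of mean oscillations over small balls. On a von Neumann algebra, averages
over balls can be replaced by a semigroup. This was done for BMO by Mei \cite{M1}
and Junge--Mei \cite{JM}, and for positive regularity by Gonz\'alez-P\'erez
\cite{GP} and Hong--Jing \cite{HJ}.

Let $\M$ be a von Neumann algebra with operator norm $\|\cdot\|$. By a
\emph{positive semigroup} we mean a semigroup $\T=(T_t)_{t\ge0}$ of positive
contractions on $\M$ such that $T_tf\to f$ weak-$*$ as $t\to0$. For $\alpha\ge0$
and an integer $k>\alpha$, put
\[
\|f\|_{\dL^c_{\alpha,k}(\T)}=\sup_{t>0}t^{-\alpha}\big\|T_t|(I-T_t)^kf|^2\big\|^{1/2},
\qquad
\|f\|_{\dB_{\alpha,k}(\T)}=\sup_{t>0}t^{-\alpha}\|(I-T_t)^kf\|.
\]
We omit $k$ when $k=[\alpha]+1$. Removing the dot means adding $\|f\|$, and the
corresponding space consists of the $f\in\M$ of finite norm. Row norms are the
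column norms of $f^*$. Thus $\cL^c_\alpha(\T)$ and $\cL^r_\alpha(\T)$ are the
Campanato spaces of \cite{HJ,HJL}, and $\cB_\alpha(\T)$ is the usual H\"older
space of a semigroup \cite{BB}.

Hong and Jing \cite{HJ} proved $\cL^c_\alpha=\cL^r_\alpha$ for $0<\alpha<2$ and
for Poisson semigroups subordinated to Markov semigroups on finite algebras.
Hong, Jing and Li \cite{HJL} extended this to all $\alpha>0$ and all $2$-positive
contractive bounded analytic semigroups on arbitrary $\M$, and proved independence
of $k$ for the same class. Their analyticity is required on $\M$ itself. It fails
for some basic Markov semigroups, such as the noise semigroup of the infinite cube
(Remark \ref{cube}). Our first theorem dispenses with it.

\begin{theorem}\label{A}
Let $\T$ be a positive semigroup on $\M$. Put $\theta=1$ if $\T$ is $2$-positive
and $\theta=2$ otherwise.
\begin{itemize}
\item[\rm(i)] For $k>\alpha>0$ and $f\in\M$,
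\[
\|f\|_{\dL^c_{\alpha,k}(\T)}\le\|f\|_{\dB_{\alpha,k}(\T)}
\le\theta\,\frac{2^k-1}{2^\alpha-1}\,\|f\|_{\dL^c_{\alpha,k}(\T)}.
\]
Hence $\cL^c_\alpha(\T)=\cL^r_\alpha(\T)=\cB_\alpha(\T)$ with equivalent norms for
every $\alpha>0$.
\item[\rm(ii)] For every $\alpha\ge0$, the seminorms $\dL^c_{\alpha,k}(\T)$,
$k>\alpha$, are mutually equivalent, with constants depending only on $\alpha$ and
the two orders.
\end{itemize}
\end{theorem}

If $\T$ is completely positive, applying (i) to $T_t\otimes I_n$ gives complete
isomorphisms. Part (ii) includes the BMO endpoint $\alpha=0$.

The proofs in \cite{HJ,HJL} pass through the Lipschitz space modelled on Stein's
\cite{St}. For a normal semigroup $T_t=e^{-tA}$ its seminorm is
\[
\|f\|_{\dLa_\alpha(\T)}=\sup_{t>0}t^{k-\alpha}\|A^kT_tf\|,\qquad k=[\alpha]+1,
\]
taken to be infinite unless $T_tf\in\dom(A^k)$ for all $t>0$. That route cannot
reach Theorem \ref{A}, for the following reason.

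\begin{theorem}\label{B}
Let $\T$ be a normal positive semigroup and $\alpha>0$.
\begin{itemize}
\item[\rm(i)] One always has
$\|f\|_{\dL^c_\alpha(\T)}\lesssim_\alpha\|f\|_{\dLa_\alpha(\T)}$. The two
seminorms are equivalent on $\M$ if and only if $\T$ is bounded analytic, that is,
$\sup_{t>0}\|tAT_t\|<\infty$.
\item[\rm(ii)] If $\cL^c_\alpha(\T)=\Lambda_\alpha(\T)$ as sets, then
$\sup_{0<t\le1}\|tAT_t\|<\infty$.
\end{itemize}
\end{theorem}

The sufficiency in (i) is due to \cite{HJL} for $2$-positive semigroups; our point
is the necessity.

Column and row BMO are different, so the constant relating the two seminorms must
blow up as $\alpha\to0$. We determine how. Below, $\cP=(P_t)_{t\ge0}$ is the
Poisson semigroup subordinated to $\T$. The terms \emph{unital c.p.} and
\emph{Markov} are defined in Section 2.

\begin{theorem}\label{C}
Let $0<\alpha<1$, and consider the inequality
$\|f\|_{\dL^r_\alpha}\le C\|f\|_{\dL^c_\alpha}$.
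\begin{itemize}
\item[\rm(i)] The least $C$ valid for all $2$-positive semigroups is
$(2^\alpha-1)^{-1}$. No smaller constant works for all Markov semigroups on
finite-dimensional algebras.
\item[\rm(ii)] The least $C$ valid for all Poisson semigroups subordinated to
unital c.p.\ semigroups is comparable to $\alpha^{-1/2}$, with absolute constants.
\end{itemize}
\end{theorem}

We turn to the little Campanato spaces. For a unital c.p.\ semigroup and
$0<\alpha<1$, set
\[
V_t(f)=P_t|f|^2-|P_tf|^2,\qquad
\|f\|_{\ell^c_\alpha(\cP)}=\|f\|+\sup_{t>0}t^{-\alpha}\|V_t(f)\|^{1/2}.
\]
By \cite[Theorem 1.1(ii)]{HJ}, $\ell^c_\alpha(\cP)=\ell^r_\alpha(\cP)$ for
$0<\alpha<1/2$ if $\T$ is Markov and satisfies $\Gamma^2\ge0$; see also \cite{GP}.
Theorem \ref{A} might suggest that the hypothesis and the restriction on $\alpha$
are both unnecessary. In fact neither can be dropped. The relevant condition is
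\begin{equation}
\|V_t(P_sf)\|^{1/2}\le C\,(t/s)^\kappa\|f\|\qquad(0<t\le s\le1,\ f\in\M).
\tag{$R_\kappa$}
\end{equation}
It is a metric-free relative of the weak Bakry--\'Emery condition of \cite{ABC}.

\begin{theorem}\label{D}
Let $\T$ be a unital c.p.\ semigroup in {\rm(i)} and {\rm(ii)}.
\begin{itemize}
\item[\rm(i)] If $(R_\kappa)$ holds for some $0<\kappa\le1/2$, then
$\ell^c_\alpha(\cP)=\ell^r_\alpha(\cP)=\Lambda_\alpha(\cP)$ with equivalent norms
for $0<\alpha<\kappa$. Conversely, $\ell^c_\alpha(\cP)=\Lambda_\alpha(\cP)$
implies $(R_\alpha)$.
\item[\rm(ii)] Any lower curvature bound $\Gamma^2\ge-K\Gamma$, in the integrated
form \eqref{curv}, implies $(R_{1/2})$.
\item[\rm(iii)] For each $0\le\kappa<1/2$ there is a Markov semigroup satisfying
$(R_\kappa)$ such that $\ell^c_\alpha(\cP)\ne\ell^r_\alpha(\cP)$ for every
$\kappa<\alpha\le1/2$.
\item[\rm(iv)] There is a Markov semigroup with $\Gamma^2\ge0$ and
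$\ell^c_{1/2}(\cP)\ne\ell^r_{1/2}(\cP)$. For every Markov semigroup and
$1/2<\alpha<1$, both $\ell^c_\alpha(\cP)$ and $\ell^r_\alpha(\cP)$ equal the
fixed-point space of $\cP$.
\end{itemize}
\end{theorem}

Finally we compare $\T$ with $\cP$. One-sided inclusions were obtained in
\cite[Theorem 1.4]{HJ} for $\alpha<1$, assuming quasi-monotonicity and, for the
little spaces, $\Gamma^2\ge0$. Define $\ell^c_\alpha(\T)$ as above with $T_t$ in
place of $P_t$.

\begin{theorem}\label{E}
{\rm(i)} For every normal positive semigroup and $\alpha>0$,
$\cL^c_{\alpha/2}(\T)=\cL^c_\alpha(\cP)=\Lambda_\alpha(\cP)$ with equivalent norms.

{\rm(ii)} For every unital c.p.\ semigroup and $0<\alpha<1$, there is a bounded
inclusion $\ell^c_\alpha(\cP)\subset\ell^c_{\alpha/2}(\T)\cap\cL^c_{\alpha/2}(\T)$.
For $\alpha<1/2$ it is an equality, with equivalent norms.
\end{theorem}

\begin{remark}
Two finer questions are not settled here. For $\alpha\ge1$ and $2$-positive
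semigroups, Theorem \ref{A} places the best row--column constant in $[1,3]$, but
we do not compute it. Also, Theorem \ref{D}(i) characterizes the equality
$\ell^c_\alpha=\Lambda_\alpha$ up to the critical index. It does not characterize
the weaker equality $\ell^c_\alpha=\ell^r_\alpha$, which is automatic for
commutative $\M$.
\end{remark}

The five theorems are proved in order in Sections 3--7. We write $X\lesssim Y$ for
$X\le CY$ with $C$ independent of $f$ and of the time variables, and $X\simeq Y$
for a two-sided estimate.

\section{Preliminaries}

\subsection{Semigroups on von Neumann algebras}

A positive semigroup is \emph{normal} if each $T_t$ is weak-$*$ continuous. It is
\emph{unital c.p.} if it is normal, unital and completely positive. It is
\emph{Markov} if, in addition, it is symmetric for a normal faithful finite trace
$\tau$, as in \cite{HJ}.

For a positive semigroup,
$g\mapsto\|T_t|g|^2\|^{1/2}=\sup_\varphi\varphi(T_t|g|^2)^{1/2}$, where $\varphi$
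runs over states, is a seminorm. Moreover
\begin{equation}\label{KS}
\theta^{-1}\|T_tg\|\le\|T_t|g|^2\|^{1/2}\le\|g\|.
\end{equation}
For $2$-positive contractions the first inequality follows from the
Kadison--Schwarz inequality $|T_tg|^2\le T_t|g|^2$ \cite{Ch}. In general it
follows from $|\varphi(T_tg)|^2\le\varphi(T_t|g|^2)$ and
$\|h\|\le2\sup_\varphi|\varphi(h)|$.

A normal semigroup is the adjoint of a strongly continuous semigroup on $\M_*$.
Let $-A$ be its weak-$*$ generator and put $M_s=s^{-1}\int_0^sT_u\,du$; integrals
are weak-$*$ integrals. Then $M_s$ maps $\M$ into $\dom(A)$, commutes with $A$,
and satisfies
\begin{equation}\label{Ms}
sAM_s=I-T_s,\qquad \|(I-T_s)^kg\|\le s^k\|A^kg\|\quad(g\in\dom(A^k)).
\end{equation}
If $\|(I-T_s)g\|\le Cs$ for all $s$, then $g\in\dom(A)$ and $\|Ag\|\le C$, because
$M_sg\to g$ and $A$ is weak-$*$ closed.

For a unital c.p.\ semigroup put $V^\T_t(f)=T_t|f|^2-|T_tf|^2$. This is a positive
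$\M$-valued quadratic form, whose polarization is separately weak-$*$ continuous.
Hence it is convex, also with respect to weak-$*$ integrals, and
$\|V^\T_t(\cdot)\|^{1/2}$ is a seminorm dominated by $\|\cdot\|$. Expanding the
definition gives
\begin{equation}\label{cocycle}
V^\T_{a+b}(f)=T_aV^\T_b(f)+V^\T_a(T_bf).
\end{equation}

\subsection{Poisson semigroups}

For normal $\T$, the subordinated semigroup is
\[
P_t=\int_0^\infty\rho_t(u)T_u\,du,\qquad
\rho_t(u)=\frac{t}{2\sqrt\pi}\,u^{-3/2}e^{-t^2/4u}.
\]
Its generator is $-A^{1/2}$, and $(A^{1/2})^2=A$ with equality of domains; see
\cite[Section IX.11]{Yo}, applied on $\M_*$. Write $P'_t=\partial_tP_t$, so that
$P'_tP_s=P'_{t+s}$. Since $\rho_t/t$ decreases in $t$,
\begin{equation}\label{mono}
P_tg\le(t/s)P_sg\qquad(g\ge0,\ 0<s\le t).
\end{equation}
We have $t\partial_t\rho_t=(1-t^2/2u)\rho_t$. Under the probability density
$\rho_t$, the variable $t^2/2u$ is the square of a standard Gaussian, so
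$1-t^2/2u$ has mean $0$ and variance $2$. In particular $\|tP'_t\|\le\sqrt2$, and
$\cP$ is bounded analytic.

The next lemma collects variants of estimates in \cite{JM,HJ}.

\begin{lemma}\label{poisson}
Let $\T$ be unital c.p., $f\in\M$ and $t>0$. Then
\begin{gather}
\int_0^\infty\rho_t(u)V^\T_u(f)\,du\le V_t(f)
\le\int_0^\infty\rho_t(u)\big(V^\T_u(f)+|f-T_uf|^2\big)\,du,\label{var}\\
|tP'_tf|^2\le2V_t(f)\le2P_t|f|^2.\label{der}
\end{gather}
For $0\le\alpha<1$ we also have
\begin{equation}\label{bloch}
\|f\|_{\dLa_\alpha(\cP)}\le\sqrt2\,(1-2^{\alpha-1})^{-1}\|f\|_{\dL^c_\alpha(\cP)}.
\end{equation}
\end{lemma}

\begin{proof}
Expansion gives $V_t(f)=\int\rho_t(u)\big(V^\T_u(f)+|T_uf-P_tf|^2\big)du$.
Replacing the mean $P_tf$ by $f$ increases the integral, which proves \eqref{var}.
For \eqref{der}, apply the Cauchy--Schwarz inequality to
\[
tP'_tf=\int_0^\infty\Big(1-\frac{t^2}{2u}\Big)(T_uf-P_tf)\rho_t(u)\,du.
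\]
Finally $P'_sf-P'_{2s}f=P'_s(I-P_s)f$ has norm at most
$\sqrt2\,s^{\alpha-1}\|f\|_{\dL^c_\alpha(\cP)}$ by \eqref{der}. Sum over $s=2^jt$,
$j\ge0$, and use $\|P'_s\|\to0$ as $s\to\infty$.
\end{proof}

\section{Campanato spaces: Proof of Theorem \ref{A}}

Fix $f\in\M$ and put
\[
b_k(t)=\|T_t(I-T_t)^kf\|,\quad c_k(t)=\|T_t|(I-T_t)^kf|^2\|^{1/2},\quad
d_k(t)=\|(I-T_t)^kf\|.
\]
By \eqref{KS}, $b_k\le\theta c_k$ and $c_k\le d_k$. The quantity $b_k$ is
invariant under $f\mapsto f^*$, and it controls the other two without any smoothing
property of $\T$.

\begin{lemma}
For $k\ge1$ and $t>0$,
\begin{align}
d_k(t)&\le(2^k-1)\sum_{j\ge1}b_k(2^{-j}t),\label{tele}\\
b_k(t)&\le\frac{k+2}{2}\sum_{j\ge0}2^{-jk}\,b_{k+1}(2^jt).\label{march}
\end{align}
\end{lemma}

\begin{proof}
We start from the doubling identity that is also used in \cite[Lemma 4.2]{HJ}:
\[
(1-x^2)^k-(1-x)^k=x(1-x)^k\sum_{i=1}^k\binom ki x^{i-1}.
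\]
With $x=T_s$ it gives $\|(I-T_{2s})^kf-(I-T_s)^kf\|\le(2^k-1)b_k(s)$. Sum over
$s=2^{-j}t$. By the binomial formula, $(I-T_s)^kf\to0$ weak-$*$ as $s\to0$. Since
the norm is weak-$*$ lower semicontinuous, \eqref{tele} follows.

The second estimate is a weighted form of Marchaud's inequality. Let
$q(x)=\sum_{i=0}^k\binom ki(1+x+\dots+x^i)$. Then $(1-x)q(x)=2^k-x(1+x)^k$, so
\[
2^kx(1-x)^k=x^2(1-x^2)^k+x(1-x)^{k+1}q(x).
\]
The coefficients of $q$ are nonnegative and sum to $2^{k-1}(k+2)$. Taking $x=T_t$
gives $b_k(t)\le2^{-k}b_k(2t)+\frac{k+2}2b_{k+1}(t)$. Iterate; the remainder tends
to zero because $b_k\le2^k\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
(i) The first inequality is $c_k\le d_k$. The second follows from \eqref{tele},
$b_k\le\theta c_k$ and $\sum_{j\ge1}2^{-j\alpha}=(2^\alpha-1)^{-1}$. Positive maps
preserve adjoints, so $f$ and $f^*$ have the same $\dB_{\alpha,k}$ seminorm.

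(ii) The difference $(I-T_t)^kf-(I-T_t)^{k+1}f$ equals $T_t(I-T_t)^kf$. Hence
$|c_k-c_{k+1}|\le b_k$, and in particular $c_{k+1}\le(1+\theta)c_k$. Conversely,
for $0\le\alpha<k$, \eqref{march} gives
\[
\|f\|_{\dL^c_{\alpha,k}}\le
\Big(1+\frac{\theta(k+2)}{2(1-2^{\alpha-k})}\Big)\|f\|_{\dL^c_{\alpha,k+1}}.
\qedhere
\]
\end{proof}

The norm of $\cB_\alpha(\T)$ is $\|\cdot\|$ plus a supremum of continuous
seminorms on $\M$. Thus $\cB_\alpha(\T)$ is a Banach space.

\section{Lipschitz spaces: Proof of Theorem \ref{B}}

In this section $\T$ is normal. Let
$K^\T_k(t,f)=\inf\{\|f-g\|+t^k\|A^kg\|:g\in\dom(A^k)\}$. The following lemma is
classical \cite{BB}; we recall why it holds for weak-$*$ continuous semigroups.

\begin{lemma}\label{Kfun}
For $k>\alpha>0$, $\|f\|_{\dB_{\alpha,k}(\T)}\simeq\sup_{t>0}t^{-\alpha}K^\T_k(t,f)$,
with constants depending only on $k$.
\end{lemma}

\begin{proof}
By \eqref{Ms}, $d_k(t)\le2^kK^\T_k(t,f)$. Conversely, take
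$g=\sum_{j=1}^k(-1)^{j+1}\binom kjM_{jt/k}^kf$. Then
\[
f-g=\int_{[0,1]^k}(I-T_{t(u_1+\dots+u_k)/k})^kf\,du,
\]
so $\|f-g\|\le\sup_{s\le t}d_k(s)$. Also
$t^k\|A^kg\|\le(2k)^k\sup_{s\le t}d_k(s)$ by \eqref{Ms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $k=[\alpha]+1$. By Theorem \ref{A} we may replace $\dL^c_\alpha$ by
$\dB_\alpha$. From \eqref{Ms},
\begin{equation}\label{st}
\|T_t(I-T_s)^kf\|\le s^kt^{\alpha-k}\|f\|_{\dLa_\alpha}.
\end{equation}
Taking $s=t$ and using \eqref{tele} gives
$\|f\|_{\dB_\alpha}\lesssim\|f\|_{\dLa_\alpha}$. If $\T$ is bounded analytic, then
$\|t^kA^kT_t\|\lesssim1$. So $t^k\|A^kT_tf\|\lesssim K^\T_k(t,f)$, and Lemma
\ref{Kfun} gives the reverse inequality. It remains to prove the two necessity
statements.

\smallskip
\textbf{Step 1.} We claim that
\begin{equation}\label{weak}
\|T_t(I-T_s)^k\|\lesssim(s/t)^{k-\alpha}\qquad(s>0),
\end{equation}
for all $t>0$ in case (i), and for $0<t\le1$ in case (ii). This is trivial if
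$s\ge t$, so let $s<t$. For $\|g\|\le1$ put $f=M_s^kg$. By \eqref{Ms},
$\|(I-T_u)^kf\|\le2^k\min\{1,(u/s)^k\}$, whence
$\|f\|_{\dB_\alpha}\le2^ks^{-\alpha}$. On the other hand,
$A^kT_tf=s^{-k}T_t(I-T_s)^kg$. In case (i), the assumed inequality
$\|f\|_{\dLa_\alpha}\lesssim\|f\|_{\dB_\alpha}$ is therefore enough for
\eqref{weak}.

In case (ii), \eqref{st} shows that the operators
$t^{k-\alpha}u^{-k}T_t(I-T_u)^k$, $t,u>0$, are pointwise bounded from $\cB_\alpha$
to $\M$. They are uniformly bounded by the Banach--Steinhaus theorem. Letting
$u\to0$ gives $\|f\|_{\dLa_\alpha}\lesssim\|f\|+\|f\|_{\dB_\alpha}$. The right
side is $\lesssim s^{-\alpha}$ because $s\le1$, and \eqref{weak} follows again.

\smallskip
\textbf{Step 2.} We improve the exponent in \eqref{weak}. Choose an integer $m$
with $m(k-\alpha)\ge3/2$, and let $n=mk\ge2$. Since
$T_t(I-T_s)^n=(T_{t/m}(I-T_s)^k)^m$,
\[
\|T_t(I-T_s)^n\|\lesssim\min\{1,(s/t)^{3/2}\}.
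\]
Fix $t$ and $\|g\|\le1$, and form $b_j,d_j$ for the element $T_tg$. Then
$b_n(s)\lesssim(s/t)^{3/2}$ for all $s$. By \eqref{march}, this bound passes from
$b_{j+1}$ to $b_j$ as long as $j\ge2$. Thus
$b_2(s)\lesssim\min\{1,(s/t)^{3/2}\}$. One more application of \eqref{march} gives
\[
b_1(s)\lesssim\sum_{i\ge0}2^{-i}\min\{1,(2^is/t)^{3/2}\}\lesssim s/t.
\]
By \eqref{tele}, $\|(I-T_s)T_tg\|\lesssim s/t$. Hence $T_tg\in\dom(A)$ and
$\|tAT_tg\|\lesssim1$.
\end{proof}

\begin{remark}\label{cube}
On $L_\infty(\{-1,1\}^{\mathbb N})$, let $T_t$ multiply each Walsh function of
degree $d$ by $e^{-td}$. This is a Markov semigroup. Let $\eta=n^{-1/2}$ and
$g_n=\exp(i\eta\sum_{j\le n}x_j)$. On the set $\{x_1=\dots=x_n=1\}$ we have
$T_tg_n=(\cos\eta+ie^{-t}\sin\eta)^n$. Therefore
$\|AT_tg_n\|\ge ne^{-t}\sin\eta\,\cos^{n-1}\eta\to\infty$. For this semigroup and
its matrix amplifications, $\Lambda_\alpha(\T)$ is a proper subspace of
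$\cL^c_\alpha(\T)=\cL^r_\alpha(\T)$ for every $\alpha>0$.
\end{remark}

\section{The proof of Theorem \ref{C}}

Let $e_{ij}$ be the matrix units of the $N\times N$ matrices $\mathbb M_N$, and
put $\xi_{\pm i}=\pm e_{1i}$ for $1\le i\le N$. Averaging over
$i\in\{\pm1,\dots,\pm N\}$ gives
\begin{equation}\label{xi}
\operatorname{Ave}\xi_i=0,\qquad \operatorname{Ave}|\xi_i|^2=N^{-1}1,\qquad
\operatorname{Ave}|\xi_i^*|^2=e_{11}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}{\rm(i)}]
The upper bound is Theorem \ref{A}(i). For the lower bound we use a chain that
moves almost deterministically along a tree with one branch point.

Fix $0<\delta<1/4$ and $N$ with $N^{-1/2}\le2^\alpha-1$. The function
$\phi(x)=(1-(x+\delta)^\alpha)_+$ on $[0,\infty)$ vanishes for $x\ge1$, has a
finite Lipschitz constant $\lambda$, and satisfies
\[
0\le\phi(x)-\phi(x+t)\le(x+t)^\alpha-x^\alpha.
\]
For a large integer $L$, let $\Omega$ be the tree with trunk $\{-L,\dots,0\}$ and
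$2N$ branches $\{(i,j):1\le j\le L\}$, $i=\pm1,\dots,\pm N$, attached at $0$. The
vertices $j$ and $(i,j)$ have height $j/L$. The chain jumps one step upward at rate
$L$, chooses a uniformly random branch when it leaves $0$, and stops at height $1$.
Let $\T$ be its semigroup on $\ell_\infty(\Omega)\otimes\mathbb M_N$. Set $f=0$ on
the trunk and $f(i,j)=\phi(j/L)\xi_i$.

Let $LY_t$ be a Poisson variable of mean $Lt$, so that $\E Y_t=t$ and
$\E|Y_t-t|^2=t/L$. By \eqref{xi}, $g=f-T_tf$ vanishes on the trunk. On the branches,
\[
g(i,j)=\psi(j/L)\xi_i,\qquad \psi(x)=\phi(x)-\E\phi(x+Y_t).
\]
Stopping at height $1$ has no effect, since $\phi=\psi=0$ on $[1,\infty)$. Note
that $0\le\psi\le\min\{t^\alpha,\lambda t,1\}$.

At a trunk vertex, \eqref{xi} gives $\|T_t|g|^2\|^{1/2}\le N^{-1/2}t^\alpha$. At a
branch vertex of height $x$, we have $\|T_t|g|^2\|=\E\psi(x+Y_t)^2$, and
\[
\big|\psi(x+Y_t)-\big(\phi(x+t)-\phi(x+2t)\big)\big|
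\le2\lambda|Y_t-t|+\lambda\sqrt{t/L}.
\]
Since $\phi(x+t)-\phi(x+2t)\le(2^\alpha-1)t^\alpha$, we obtain
\[
\|f\|_{\dL^c_\alpha}\le2^\alpha-1+
\sup_{t>0}t^{-\alpha}\min\{3\lambda\sqrt{t/L},\lambda t,1\}.
\]
The supremum tends to $0$ as $L\to\infty$.

For the row seminorm take $t=1/2$, and start from a trunk vertex whose height
tends to $\delta-1/2$ as $L\to\infty$. The height at time $t$ tends to $\delta$ in
probability. By \eqref{xi}, the value of $T_t|g^*|^2$ at the starting vertex tends
to $(\phi(\delta)-\phi(\delta+1/2))^2e_{11}$. Hence
\[
\liminf_{L\to\infty}\|f\|_{\dL^r_\alpha}\ge(1+4\delta)^\alpha-(4\delta)^\alpha,
\]
and the right side tends to $1$ as $\delta\to0$.

To obtain a Markov semigroup, fix $\delta,L$ and add downward jumps of rate
$\varepsilon>0$ along every edge. An irreducible nearest-neighbour chain on a
finite tree is reversible for a strictly positive probability, so the new
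semigroup is Markov. Both seminorms of $f$ converge to their previous values as
$\varepsilon\to0$. Indeed, the expressions under the suprema converge uniformly on
compact subsets of $(0,\infty)$, and are
$O(\min\{t^{1-\alpha},t^{-\alpha}\})$ uniformly in $\varepsilon\le1$.
\end{proof}

Part (ii) rests on a Carleson measure characterization which is uniform down to
$\alpha=0$. Following \cite{JM,HJ}, put
\[
\|f\|_{\dL^c_\alpha(\partial)}=\sup_{t>0}t^{-\alpha}
\Big\|\int_0^tP_t|P'_sf|^2\,s\,ds\Big\|^{1/2},
\]
where the norm of the integral is its supremum over normal states.

\begin{proposition}\label{carleson}
For every unital c.p.\ semigroup and $0\le\alpha\le1/2$,
$\|f\|_{\dL^c_\alpha(\cP)}\simeq\|f\|_{\dL^c_\alpha(\partial)}$ with absolute
constants.
\end{proposition}

For $\alpha=0$ and symmetric semigroups, the bound for the Carleson seminorm is in
\cite[Theorem 2.6]{JM}. Mei \cite{M2} studies both seminorms at $\alpha=0$ on
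measure spaces, and also works in $L_2$ spaces with Poisson weights; we claim no
priority for that case. Estimate \eqref{sq} below is an instance of the classical
square function estimate for accretive operators; compare \cite{Mc}.

\begin{proof}
Put $m=\|f\|_{\dLa_\alpha(\cP)}$. By \eqref{bloch},
$m\lesssim\|f\|_{\dL^c_\alpha(\cP)}$. For $0<s<t$, the Kadison--Schwarz inequality
and \eqref{mono} give $|P'_{2t}f|^2\le P_{2t-s}|P'_sf|^2\le2P_t|P'_sf|^2$.
Integrating against $s\,ds$ shows that also
$m\lesssim\|f\|_{\dL^c_\alpha(\partial)}$.

\smallskip
\textbf{Step 1.} Fix $t>0$ and a normal state $\varphi$. Let $H$ be the Hilbert
space obtained from $\M$ with the seminorm $\|g\|_H^2=\varphi(P_t|g|^2)$. By
\eqref{mono},
\[
\|P_sg\|_H^2\le\varphi(P_{t+s}|g|^2)\le(1+s/t)\|g\|_H^2.
\]
So $\cP$ induces a semigroup on $H$ with $\|P_s\|_{H\to H}\le e^{s/2t}$. It is
weakly, hence strongly, continuous. Its generator $-G$ satisfies
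$\operatorname{Re}\langle Gv,v\rangle\ge-\|v\|_H^2/2t$, and so does $G^*$. For
$0<s\le t$ put
\[
R_s=(I+sG)^{-1}=\int_0^\infty e^{-u}P_{su}\,du,\qquad D_s=sGR_s^2=R_s-R_s^2.
\]
Then $\|R_s\|_{H\to H}\le2$ and $s\partial_sR_s=-D_s$. For $h\in H$ and $v=R_s^2h$,
\[
-\partial_s\|R_sh\|_H^2=2\operatorname{Re}\langle Gv,v+sGv\rangle
\ge\frac2s\|D_sh\|_H^2-\frac{16}t\|h\|_H^2.
\]
Integration, and the same argument for $G^*$, give
\begin{equation}\label{sq}
\int_0^t\|D_sh\|_H^2\frac{ds}s\le9\|h\|_H^2,\qquad
\int_0^t\|D_s^*h\|_H^2\frac{ds}s\le9\|h\|_H^2.
\end{equation}

\textbf{Step 2.} By \eqref{der} and \eqref{mono}, $\|sGP_s\|_{H\to H}\le2$ for
$0<s\le t$. Hence $(I+sG)P_{s/2}$ has norm at most $6$ on $H$. Since
$sGP_s=((I+sG)P_{s/2})^2D_s$, \eqref{sq} yields
\[
\int_0^t\|P'_s(f-P_tf)\|_H^2\,s\,ds\lesssim\|f-P_tf\|_H^2.
\]
Also $\|P'_sP_tf\|\le mt^{\alpha-1}$. Taking suprema over $\varphi$ and $t$ proves
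$\|f\|_{\dL^c_\alpha(\partial)}\lesssim\|f\|_{\dL^c_\alpha(\cP)}$.

\smallskip
\textbf{Step 3.} Let $W_s=3R_s^2-2R_s^3$. Then $s\partial_sW_s=-6D_s^2$, and
$W_s\to I$ strongly as $s\to0$. Thus
\[
\langle f-W_tf,h\rangle=6\int_0^t\langle D_sf,D_s^*h\rangle\frac{ds}s,
\]
and \eqref{sq} gives $\|f-W_tf\|_H^2\lesssim\int_0^t\|D_sf\|_H^2\,ds/s$.
Integration by parts shows that $D_sf=-\int_0^\infty uP'_uf\,e^{-u/s}\,du/s$. By
Jensen's inequality and $\int_0^te^{-u/s}s^{-2}ds=e^{-u/t}/u$,
\[
\int_0^t\|D_sf\|_H^2\frac{ds}s\le\int_0^\infty e^{-u/t}\|P'_uf\|_H^2\,u\,du
\lesssim t^{2\alpha}\big(\|f\|_{\dL^c_\alpha(\partial)}^2+m^2\big).
\]
In the last step we split the integral at $u=t$. Finally,
\[
W_tf-P_tf=\int_0^\infty(3u-u^2)e^{-u}(P_{tu}f-P_tf)\,du,
\]
and $\|P_{tu}f-P_tf\|\le mt^\alpha\max\{u,1/u\}$. So
$\|W_tf-P_tf\|_H\lesssim mt^\alpha$. Altogether
$\|f-P_tf\|_H\lesssim t^\alpha\|f\|_{\dL^c_\alpha(\partial)}$. Take suprema over
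$\varphi$ and $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}{\rm(ii)}]
For $1/2<\alpha<1$ the best constant lies between $1$ and $(\sqrt2-1)^{-1}$. Let
$0<\alpha\le1/2$. Proposition \ref{carleson} and \eqref{bloch} give
\[
\|f^*\|_{\dL^c_\alpha(\cP)}\lesssim\|f^*\|_{\dL^c_\alpha(\partial)}
\le(2\alpha)^{-1/2}\|f\|_{\dLa_\alpha(\cP)}
\lesssim\alpha^{-1/2}\|f\|_{\dL^c_\alpha(\cP)}.
\]

For the lower bound take the heat semigroup on
$L_\infty(\mathbb T)\otimes\mathbb M_N$, for which $P_tz^n=e^{-t|n|}z^n$, and the
lacunary row
\begin{equation}\label{lac}
f_{\alpha,N}=\sum_{j=1}^Nn_j^{-\alpha}z^{n_j}e_{1j},\qquad n_j=4^j.
\end{equation}
Put $x_j=tn_j$ and $a_j=x_j^{-\alpha}(1-e^{-x_j})\le\min\{1,\sqrt{x_j}\}$. The
entries of $t^{-2\alpha}P_t|(I-P_t)f_{\alpha,N}|^2$ have moduli
$a_ia_je^{-|x_i-x_j|}$. The diagonal part has norm at most $1$. For $i\ne j$ we
have $|x_i-x_j|\ge\frac35(x_i+x_j)$, so the off-diagonal part has norm at most
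$\sum_jx_je^{-6x_j/5}\lesssim1$. Thus $\|f_{\alpha,N}\|_{\dL^c_\alpha}\lesssim1$.
On the other hand, taking $t=1$ and $N\ge1/\alpha$ gives
\[
\|f_{\alpha,N}\|_{\dL^r_\alpha}^2\ge\sum_{j=1}^Na_j^2
\gtrsim\sum_{j=1}^N16^{-\alpha j}\gtrsim\alpha^{-1}.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{D}}

In this section $\T$ is unital c.p., all spaces refer to $\cP$, and
$v_t(f)=\|V_t(f)\|^{1/2}$. Theorems \ref{A} and \ref{B} give
$\Lambda_\alpha=\cB_\alpha$ with equivalent norms. From $\|tP'_t\|\le\sqrt2$ we
also get
\begin{equation}\label{smooth}
\|P_sf\|_{\Lambda_\alpha}\le3s^{-\alpha}\|f\|\qquad(0<s\le1,\ 0<\alpha<1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}{\rm(i)}]
By \eqref{der}, $\|f\|_{\Lambda_\alpha}\le\sqrt2\,\|f\|_{\ell^c_\alpha}$ for
$0<\alpha<1$. Assume $(R_\kappa)$. Let $0<t\le1$, put $s_j=2^{-j}$, and choose
$n\ge0$ with $t\le s_n<2t$. Then
\[
f=P_1f+\sum_{j=1}^nP_{s_j}(I-P_{s_j})f+(I-P_{s_n})f.
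\]
Apply $(R_\kappa)$ to every term but the last, and $v_t\le\|\cdot\|$ to the last.
This gives
\begin{equation}\label{dyadic}
v_t(f)\lesssim t^\kappa\Big(\|f\|+\sum_{j=0}^ns_j^{-\kappa}\|(I-P_{s_j})f\|\Big).
\end{equation}
For $\alpha<\kappa$ the right side is $\lesssim t^\alpha\|f\|_{\cB_\alpha}$. For
$t>1$ simply use $v_t(f)\le\|f\|$. Hence $\ell^c_\alpha=\Lambda_\alpha$, and taking
adjoints gives $\ell^r_\alpha=\Lambda_\alpha$.

Conversely, suppose that $\ell^c_\alpha=\Lambda_\alpha$. The uniform boundedness
principle, applied to the continuous seminorms $t^{-\alpha}v_t$ on
$\Lambda_\alpha$, gives $v_t(g)\lesssim t^\alpha\|g\|_{\Lambda_\alpha}$. Take
$g=P_sf$ and use \eqref{smooth}.
\end{proof}

Condition $(R_\kappa)$ has an algebraic meaning. For related links between
semigroup regularity and algebra properties, see \cite{BCF,CR}.

\begin{proposition}
For $0<\kappa<1/2$, $(R_\kappa)$ is equivalent to the Leibniz inequality
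\[
\|fg\|_{\Lambda_{2\kappa}}\lesssim
\|f\|\,\|g\|_{\Lambda_{2\kappa}}+\|f\|_{\Lambda_{2\kappa}}\|g\|
\qquad(f,g\in\Lambda_{2\kappa}).
\]
\end{proposition}

\begin{proof}
We use the identity
\[
(I-P_t)(fg)=(f-P_tf)g+(P_tf)(g-P_tg)-\big(P_t(fg)-(P_tf)(P_tg)\big).
\]
By Stinespring's theorem, the last bracket has norm at most $v_t(f^*)v_t(g)$.
Under $(R_\kappa)$, insert
$\|(I-P_s)f\|\lesssim\min\{\|f\|,s^{2\kappa}\|f\|_{\Lambda_{2\kappa}}\}$ in
\eqref{dyadic}. This gives
$v_t(f)^2\lesssim t^{2\kappa}\|f\|\,\|f\|_{\Lambda_{2\kappa}}$, a bound which is
trivial for $t>1$. The Leibniz inequality follows from the arithmetic--geometric
mean inequality.

Conversely, the identity for the pair $(h^*,h)$ and the Leibniz inequality give
$v_t(h)^2\lesssim t^{2\kappa}\|h\|\,\|h\|_{\Lambda_{2\kappa}}$. Take $h=P_sf$ and
use \eqref{smooth}.
\end{proof}

To avoid questions about domains, we understand $\Gamma^2\ge-K\Gamma$, $K\ge0$, as
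\begin{equation}\label{curv}
V^\T_u(T_rf)\le e^{2Kr}\,T_rV^\T_u(f)\qquad(u,r>0,\ f\in\M).
\end{equation}
This follows from the usual gradient bound
$\Gamma(T_rg)\le e^{2Kr}T_r\Gamma(g)$ by Meyer's formula
$V^\T_u(f)=2\int_0^uT_{u-a}\Gamma(T_af)\,da$. In particular, the condition
$\Gamma^2\ge0$ of \cite[Section 6]{HJ} implies \eqref{curv} with $K=0$.

\begin{proof}[Proof of Theorem \ref{D}{\rm(ii)}]
We begin with a discrete version of the standard proof of the reverse Poincar\'e
inequality \cite{BGL}. Let $\|f\|\le1$, $u>0$, $0<r\le1$ and $n=[r/u]+1$. Put
$g=T_{r-(n-1)u}f$. By \eqref{cocycle} and \eqref{curv},
\[
1\ge V^\T_{nu}(g)=\sum_{j=0}^{n-1}T_{ju}V^\T_u(T_{(n-1-j)u}g)
\ge ne^{-2K}V^\T_u(T_rf).
\]
For $r>1$ apply this with $r=1$ to $T_{r-1}f$. Thus
$\|V^\T_u(T_rf)\|\le e^{2K}u(1+1/r)$ for all $u,r>0$. By convexity and
$\int\rho_s(r)r^{-1}dr=2/s^2$, we get $\|V^\T_u(P_sf)\|\le3e^{2K}u/s^2$ for
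$s\le1$. Moreover,
\[
\|(I-T_u)P_sf\|\le u\|AP_sf\|=u\|(P'_{s/2})^2f\|\le8u/s^2.
\]
Both quantities are also at most $2$. Now \eqref{var} and
$\rho_t(u)\le tu^{-3/2}$ give
\[
\|V_t(P_sf)\|\lesssim\int_0^\infty tu^{-3/2}\min\{1,u/s^2\}\,du=4t/s.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}{\rm(iii)}]
Fix $N\ge2$ and put $\varepsilon=\frac12N^{-2\kappa}$. Let
$\Omega_N=\{o\}\cup X$ be the star with centre $o$ and set of leaves
$X=\{\pm1,\dots,\pm N\}\cup\{*\}$. Define a probability $\nu$ on $X$ by
$\nu(\pm i)=\varepsilon/2N$ and $\nu(*)=1-\varepsilon$, and write
$\bar g=\int_Xg\,d\nu$. On $\M_N=\ell_\infty(\Omega_N)\otimes\mathbb M_N$ let
\[
Ag(o)=(N^2-1)(g(o)-\bar g),\qquad Ag(x)=g(x)-g(o)\quad(x\in X).
\]
This chain is reversible for $\pi_N=N^{-2}\delta_o+(1-N^{-2})\nu$, so it defines a
Markov semigroup.

Constants have eigenvalue $0$. The function $1_X(g-\bar g)$ has eigenvalue $1$,
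and $1_{\{o\}}-N^{-2}$ has eigenvalue $N^2$. Consequently
\begin{equation}\label{star}
P_tg=\bar g+e^{-t}1_X(g-\bar g)
+\big(N^{-2}+e^{-Nt}(1_{\{o\}}-N^{-2})\big)(g(o)-\bar g).
\end{equation}
The kernel of $P_t$ at the centre is therefore $(1-p_t)\delta_o+p_t\nu$, where
\[
p_t=(1-N^{-2})(1-e^{-Nt})\le\min\{1,Nt\}\le(Nt)^{2\kappa}.
\]
At a leaf $x$, the kernel gives mass at least $e^{-t}$ to $x$, because
$1-e^{-t}\ge N^{-2}(1-e^{-Nt})$. A variance is dominated by the second moment
about any constant. Hence
\begin{equation}\label{starvar}
V_t(g)(x)\le4t\|g\|^2\quad(x\in X),\qquad
V_t(g)(o)\le p_t\int_X|g-g(o)|^2d\nu.
\end{equation}

Let $g=P_sh$ with $\|h\|\le1$. By \eqref{star},
$g(x)-g(o)=e^{-s}(h(x)-\bar h)-e^{-Ns}(h(o)-\bar h)$ on $X$. Since
$\int|h-\bar h|^2d\nu\le\int|h-h(*)|^2d\nu\le4\varepsilon$, we obtain
\[
V_t(P_sh)(o)\le4p_t(\varepsilon+e^{-2Ns})\le4t^{2\kappa}+4t/s.
\]
Together with \eqref{starvar}, this proves $(R_\kappa)$ with a constant independent
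of $N$.

Now let $f_N(i)=\xi_i$ for $i=\pm1,\dots,\pm N$, and $f_N(o)=f_N(*)=0$. By
\eqref{xi},
\[
V_t(f_N)(o)=\frac{p_t\varepsilon}{N}\,1\le t,\qquad
V_t(f_N^*)(o)=p_t\varepsilon\,e_{11}.
\]
Thus $\|V_t(f_N)\|\le4t$ for all $t$, while
$\|V_{1/N}(f_N^*)\|\gtrsim N^{-2\kappa}$.

Take the direct sum of these semigroups on $\M=\bigoplus_{N\ge2}\M_N$, with the
finite trace $\sum_N2^{-N}\pi_N\otimes\operatorname{tr}_N$, where
$\operatorname{tr}_N$ is normalized. It is a Markov semigroup satisfying
$(R_\kappa)$. The contraction $f=(f_N)_N$ belongs to $\ell^c_\alpha$ for all
$\alpha\le1/2$, and does not belong to $\ell^r_\alpha$ for any $\alpha>\kappa$.
\end{proof}

In this example $Af=f$. So even a bounded eigenvector of the generator can lie
outside a little Campanato space.

\begin{proof}[Proof of Theorem \ref{D}{\rm(iv)}]
The heat semigroup on $\bigoplus_NL_\infty(\mathbb T)\otimes\mathbb M_N$ is Markov
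and satisfies $\Gamma^2\ge0$. Let $f_N=f_{1/2,N}$ be given by \eqref{lac}, so that
$\|f_N\|\le1$. The entries of $V_t(f_N)$ have moduli
\[
(n_in_j)^{-1/2}\big(e^{-t|n_i-n_j|}-e^{-t(n_i+n_j)}\big)\le2t\,2^{-|i-j|}.
\]
Schur's test gives $\|V_t(f_N)\|\le6t$. However,
\[
t^{-1}\|V_t(f_N^*)\|=\sum_{j=1}^N\frac{1-e^{-2tn_j}}{tn_j}\longrightarrow2N
\qquad(t\to0).
\]
Hence $(f_N)_N\in\ell^c_{1/2}\setminus\ell^r_{1/2}$.

Finally, let $\T$ be any Markov semigroup, and let $\mu_f$ be the spectral measure
of $A$ on $L_2(\M,\tau)$ at $f$. Then
\[
\tau(V_t(f))=\int(1-e^{-2t\sqrt\lambda})\,d\mu_f(\lambda).
\]
If $f\in\ell^c_\alpha$ with $\alpha>1/2$, this is $o(t)$. By Fatou's lemma $\mu_f$
is concentrated at $0$, so $f$ is fixed by $\cP$. Conversely, if $f$ is fixed, then
$V_t(f)$ is positive with trace zero and hence vanishes. The fixed-point space is
closed under adjoints, so the same description holds for $\ell^r_\alpha$.
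\end{proof}

\section{Subordination: Proof of Theorem \ref{E}}

Once Theorem \ref{A} is known, part (i) is a case of the classical reiteration
principle for fractional powers \cite{Ko}.

\begin{proof}[Proof of Theorem \ref{E}]
(i) Choose an integer $k>\alpha/2$. Since $(A^{1/2})^{2k}=A^k$, we have
$K^\T_k(t^2,f)=K^{\cP}_{2k}(t,f)$. Lemma \ref{Kfun} gives
$\|f\|_{\dB_{\alpha/2,k}(\T)}\simeq\|f\|_{\dB_{\alpha,2k}(\cP)}$. Now apply Theorem
\ref{A} to both semigroups and Theorem \ref{B} to $\cP$.

(ii) Let $\|f\|_{\ell^c_\alpha(\cP)}\le1$. By \eqref{der}, part (i) and Theorem
\ref{A}, $\|f-T_uf\|\lesssim u^{\alpha/2}$ and
$\|f\|_{\cL^c_{\alpha/2}(\T)}\lesssim1$. For $t^2<u<2t^2$, \eqref{cocycle} gives
\[
V^\T_{t^2}(f)\le2V^\T_{t^2}(T_{u-t^2}f)+2\|f-T_{u-t^2}f\|^2
\le2V^\T_u(f)+Ct^{2\alpha}.
\]
Integrate against $\rho_t$ over $(t^2,2t^2)$. The mass of this interval is a
positive absolute constant, so \eqref{var} yields
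$\|V^\T_{t^2}(f)\|\lesssim t^{2\alpha}$. This proves the inclusion.

Conversely, let $f$ have norm at most $1$ in both $\ell^c_{\alpha/2}(\T)$ and
$\cL^c_{\alpha/2}(\T)$. By Theorem \ref{A} and \eqref{var},
\[
\|V_t(f)\|\lesssim\int_0^\infty\rho_t(u)u^\alpha\,du
=t^{2\alpha}\int_0^\infty\rho_1(u)u^\alpha\,du.
\]
The last integral is finite for $\alpha<1/2$.
\end{proof}

\end{document}
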